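\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\tX}{\widetilde X}
\newcommand{\fq}{\mathfrak q}

\begin{document}

\title[$X_{3,2,2}$ at the pseudo-hybrid point]{Gromov-Witten invariants of $X_{3,2,2}$ at the pseudo-hybrid point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the singularities of the Gromov-Witten potentials of the complete intersection of a cubic and two quadrics in $\PP^6$ at the pseudo-hybrid point. In every genus, the polar part is computed from the lower genus potentials by the instanton sum of $SU(2)$ gauge theory with seven massless flavours. The first two polar coefficients are evaluated in closed form.
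\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The holomorphic anomaly equations \cite{BCOV} leave a rational function undetermined in each genus. Its poles have to be found from the behaviour of the potential at the singular points of the K\"ahler moduli space. At a conifold point the answer is the gap condition of \cite{HKQ}, recently proven for the quintic and other hypersurfaces in \cite{CGYZ}.

The threefold $X=X_{3,2,2}\subset\PP^6$ has a singular point where the gap fails. Huang, Klemm and Quackenbush \cite{HKQ} conjectured a formula for the leading pole there, but not for the other poles. Aspinwall and Plesser \cite{AP} argued that an $SU(2)$ gauge theory becomes light at this {\em pseudo-hybrid point}. Alexandrov, Feyzbakhsh, Klemm, Pioline and Schimannek \cite{AFKPS} identified the matter as seven flavours and proposed that instantons give all the singular coefficients. We prove a formula of this kind in all genera. We have not compared it term by term with the formulae announced in \cite{AFKPS}.

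\subsection{The pseudo-hybrid point}
The periods of $X$ are the solutions of
$$\theta^4-432\,q\,(\theta+\tfrac13)(\theta+\tfrac12)^2(\theta+\tfrac23),\qquad \theta=q\frac d{dq}.$$
At $q=\infty$ there are two periods
\begin{equation}\label{ab}
b=q^{-1/3}\big(1+O(q^{-1})\big),\qquad a=(-q)^{-1/2}\big(1+O(q^{-1})\big).
\end{equation}
We will show that the Gromov-Witten potentials of $X$ continue analytically to a punctured neighbourhood of $q=\infty$. Let $\cF_g(t)$, $t=a/b$, be the genus $g$ potential in the frame $(b,a)$, normalized by $b=1$. Frames and signs are recalled in Section 1. The series $\cF_0$ is defined up to a quadratic polynomial and $\cF_1$ up to a constant.

\subsection{Instantons}
Let
$$\gamma(x)=\frac1{\hbar^2}\Big(\frac{x^2}2\log x-\frac34x^2\Big)-\frac1{12}\log x+\sum_{g\ge2}\frac{B_{2g}}{2g(2g-2)}\Big(\frac\hbar x\Big)^{2g-2},$$
so that $\gamma(x+\hbar)-2\gamma(x)+\gamma(x-\hbar)=\log x$. Let $Y=(Y_1,Y_2)$ be a pair of partitions and $(a_1,a_2)=(a,-a)$. For a box $\square=(i,j)\in Y_\alpha$ put $\phi_\square=a_\alpha+\hbar(j-i)$. Nekrasov's weight \cite{N1,NO} is
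$$\mu_Y(a)=\prod_{\alpha,\beta=1}^2\ \prod_{\square\in Y_\alpha}\Big(a_\alpha-a_\beta+\hbar\big(\mathrm{arm}_{Y_\alpha}(\square)+\mathrm{leg}_{Y_\beta}(\square)+1\big)\Big)^{-2}.$$

\begin{Thm}\label{Th1}
There is a unique series $K=\sum_{g\ge0}\hbar^{2g-2}K_g$, with $K_g\in\CC[[U]]$, $K_0=O(U^2)$ and $K_1(0)=0$, such that for suitable representatives of $\cF_0$ and $\cF_1$,
\begin{equation}\label{main}
\exp\sum_{g\ge0}\hbar^{2g-2}\cF_g(t)=e^{14\gamma(t)-2\gamma(2t)}\sum_Y\mu_Y(t)\Big(\prod_{\square\in Y}\phi_\square^7\Big)\,e^{K(t^2+\hbar^2|Y|)}.
\end{equation}
\end{Thm}

Here $\phi_\square$ is evaluated at $a=t$. The product $\mu_Y\prod\phi_\square^7$ is homogeneous of degree $3|Y|$ in $(t,\hbar)$, so the sum is a well defined formal series. The content of the theorem is that the $K_g$ have no poles.

\begin{Thm}\label{Th2}
Let $g\ge2$.
\begin{enumerate}
\item[(i)] The series $K_0,\dots,K_{g-1}$ are determined by $\cF_0,\dots,\cF_{g-1}$. The polar part of $\cF_g$ is obtained from \eqref{main} by setting $K_g=0$.
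\item[(ii)] The polar part is $\sum_{0\le 6k<2g-2}c_{g,k}\,t^{2-2g+6k}$, where
$$c_{g,0}=\frac{(14-2^{3-2g})B_{2g}}{2g(2g-2)},\qquad c_{g,1}=-\frac{3(g-3)}{2^{2g+6}}\quad(g\ge5).$$
\end{enumerate}
\end{Thm}

Thus the pseudo-hybrid point, like a conifold point, fixes the whole polar part of the holomorphic ambiguity.

\subsection{Plan of the paper}
Section 1 recalls wave functions and Givental's formalism. In Section 2 we pass to a threefold $\tX$ with two K\"ahler parameters. The second parameter gives a mass to the seven flavours and splits the pseudo-hybrid point into conifold points. In Section 3 we use torus localization to continue the potentials of $\tX$ and to transfer the conifold gap from the quintic to $\tX$. The flavours are found in Section 4, and the remaining two conifold points are compared with local $\PP^1\times\PP^1$ in Section 5. Theorems \ref{Th1} and \ref{Th2} are proven in Section 6.

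The cone geometry of Section 3, and the idea of making the mixed graphs vanish, are taken from \cite{CGL1,CGYZ}. The appearance of Seiberg-Witten theory at a tangency of the discriminant goes back to \cite{KKLMV}.

\subsection{Notations}
We write $\theta_i=q_i\partial/\partial q_i$. Cohomological degrees are complex degrees. Periods are homogeneous coordinates on a cone, so we may divide all of them by a common function.

\section{Wave functions}

\subsection{Frames}
Let $\cL\to V$ be a possibly multivalued Lagrangian immersion into a symplectic vector space. Linear functions on $V$ are called {\em periods}. A {\em frame} is a basis $A=(A_0,A_1,\dots)$ of a Lagrangian space of periods. It is {\em regular} at a point of $\cL$ if it is a coordinate system there.

A {\em wave function} \cite{W,ABK} assigns to each frame a series
$$Z=\exp\sum_g\hbar^{2g-2}\cF_g(A),$$
with $\cF_g$ holomorphic where $A$ is regular. The $\partial\cF_0/\partial A_I$ are periods dual to the $A_I$. A change of frame acts by the corresponding Fourier-Gauss integral, evaluated by formal stationary phase. Equivalently, the Taylor coefficients $\partial^n\cF_g$ with $2g-2+n>0$ change by the Feynman sum over stable graphs.

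For a Calabi-Yau threefold with Gromov-Witten potentials $F_g$ and Euler number $\chi$, the wave function near large volume is defined by
$$Z=A_0^{1-\chi/24}\exp\sum_g(-1)^{g-1}\Big(\frac\hbar{A_0}\Big)^{2g-2}F_g(Q),\qquad \log Q_i=\frac{A_i}{A_0}.$$
The sign $(-1)^{g-1}$ amounts to reversing the Poincar\'e pairing, which we do throughout.

Let $D$ be a divisor in a partial compactification of $\cL$. We say that $Z$ has a {\em gap of multiplicity $N$} along $D$, with vanishing period $\delta$, if the following holds near a general point of $D$. Some frame containing $\delta$ extends to a coordinate system with $D=\{\delta=0\}$, and in this frame $\log Z-N\gamma(\delta)$ is holomorphic.

\begin{Lemma}\label{gaplem}
\begin{enumerate}
\item[(i)] A gap in one such frame implies the gap in all of them. The restriction of $e^{-N\gamma(\delta)}Z$ to $D$ is a wave function.
\item[(ii)] A gap propagates along any path in $D$ near which the periods and $Z$ continue analytically off $D$.
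\end{enumerate}
\end{Lemma}

\begin{proof}
(i) In the integral relating two such frames, $\delta$ is a parameter, so $e^{N\gamma(\delta)}$ factors out. The remaining integrand is holomorphic. Its critical point is nondegenerate because both frames are coordinate systems.

(ii) The local monodromy is constant along the path. The negative Laurent coefficients of the frame vanish near the initial point, hence everywhere. The same then holds for $\log Z-N\gamma(\delta)$.
\end{proof}

\subsection{Givental's formalism}
We follow \cite{G2,CG,CI}, with the sign of $z$ chosen so that $zI$ lies on the Lagrangian cone. The tangent space $T$ at a point $v$ of the cone is a $\CC[[z]]$-lattice, and $v\in zT$. The ancestor correlators $\langle\alpha_1,\dots,\alpha_n\rangle_g$ are multilinear forms on $T$. They depend on $v$ and on a {\em polarization}, that is, a Lagrangian complement to $T$ in $T((z))$. Two polarizations differ by a symmetric tensor on $T$. Their correlators are related by the finite sum over stable graphs with this tensor on the edges.

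For a Calabi-Yau threefold, give $\varphi z^k$ the degree $\deg\varphi+k-1$. The even part of Givental's space is then $V((z))$, where $V$ is the part of degree zero, and $\cL$ is the part of the cone in $V$. A regular frame with $A_0\ne0$ defines a {\em graded polarization}. It is spanned by the vectors representing the functionals
$$[z^{-1}]A_0,\qquad [z^0]\langle A\rangle,\qquad [z^1]A_0^\perp,\qquad [z^k]V^*\quad(k\ge2).$$
The following comparison of Feynman rules is due to \cite{CGL2,CI}.

\begin{Lemma}\label{feyn}
At $v\in\cL$, the correlators of degree zero vectors in the graded polarization are the stable Taylor coefficients of $\log(Z/A_0)$.
\end{Lemma}

\begin{proof}
In the large volume frame this follows from the divisor and dilaton equations. It remains to compare infinitesimal changes of frame. In a graded basis, the edge tensor of such a change is a combination of the symmetric products
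$$H_i\cdot H_j,\qquad H_i\cdot\psi-1\cdot(H_i\psi),\qquad \psi\cdot\psi-2\,(1\cdot\psi^2),\qquad 1\cdot C,$$
where $H_i\in H^2$ and $C\in H^4$. Let $\mathcal A$ be the exponential generating series of the correlators. Evaluate it at $s\psi+\sum t_iH_i$, where $A_0=1-s$. The string equation gives
$$A_0\partial_{\mathbf 1}\partial_{H_i\psi}\mathcal A=\partial_{t_i}\mathcal A,\quad A_0\partial_{\mathbf 1}\partial_{\psi^2}\mathcal A=\partial_s\mathcal A,\quad \hbar^2A_0\partial_{\mathbf 1}\partial_C\mathcal A=(C,t)\mathcal A.$$
Hence the first three tensors act on $A_0\mathcal A$ as $\partial_{t_i}\partial_{t_j}$, $\partial_{t_i}\partial_s$ and $\partial_s^2$. The fourth cancels the accompanying change of the period $A_0$. So $A_0\mathcal A$ obeys the Feynman rule of a wave function.
\end{proof}

\section{Genus zero theory}

\subsection{A conifold transition}\label{geom}
Let $P$ be the blow-up of $\PP^6$ along a plane. Let $H$ and $h$ be the hyperplane classes from $\PP^6$ and $\PP^3$. The Cox coordinates are $x_1,x_2,x_3$ of class $H$, $y_1,\dots,y_4$ of class $h$, and $e$ of class $H-h$. Let $\tX\subset P$ be the zero locus of a general section $s$ of the ample bundle
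$$E=\cO(H+h)^{\oplus2}\oplus\cO(2H+h).$$
It is a Calabi-Yau threefold whose even cohomology is generated by $H$ and $h$. We write $(d,n)$ for the degrees of a curve with respect to $(H,h)$.

The map $\tX\to\PP^6$ is a small resolution of a general $(3,2,2)$ intersection containing the plane. This intersection is nodal, and $X$ is its smoothing.

The map $\tX\to\PP^3$ has degree two. In a fibre of $P\to\PP^3$ the equations are two linear forms and a quadric. The linear forms become dependent at
$$\int_{\PP^3\times\PP^1}(h+\xi)^3(2h+\xi)=7$$
points, where $\xi$ is the point class of $\PP^1$. By Bertini's theorem, the positive dimensional fibres are finitely many lines and seven smooth conics, all with normal bundle $\cO(-1)^{\oplus2}$.

\subsection{Periods}
Let
$$c(d,n)=\frac{\Gamma(1+d+n)^2\,\Gamma(1+2d+n)}{\Gamma(1+d)^3\,\Gamma(1+n)^4\,\Gamma(1+d-n)}.$$
By the mirror theorem \cite{G1}, the cone $\cL$ of $\tX$ consists of the multiples of
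$$\Pi=\sum_{d,n\ge0}\frac{c(d+H,n+h)}{c(H,h)}\,q_1^{d+H}q_2^{n+h}=\varpi_0+\varpi_1H+\varpi_2h+\cdots.$$
The six periods are annihilated by
\begin{equation}\label{PF}
\begin{aligned}
&\theta_1^3(\theta_1-\theta_2)-q_1(\theta_1+\theta_2+1)^2(2\theta_1+\theta_2+1)(2\theta_1+\theta_2+2),\\
&\theta_2^4-q_2(\theta_1-\theta_2)(\theta_1+\theta_2+1)^2(2\theta_1+\theta_2+1).
\end{aligned}
\end{equation}
Their span is invariant under monodromy. Indeed, it is the image under $(\theta_1+\theta_2)^2(2\theta_1+\theta_2)$ of the full solution space of the GKZ system of the total space of $E^\vee$; see \cite{MM}.

The symbols of \eqref{PF} have a common nonzero root $(\sigma_1,\sigma_2)$ exactly along the irreducible curve $\Delta\subset(\CC^*)^2$ given by
\begin{equation}\label{horn}
q_1=\frac{\sigma_1^3(\sigma_1-\sigma_2)}{(\sigma_1+\sigma_2)^2(2\sigma_1+\sigma_2)^2},\qquad
q_2=\frac{\sigma_2^4}{(\sigma_1-\sigma_2)(\sigma_1+\sigma_2)^2(2\sigma_1+\sigma_2)}.
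\end{equation}
This parametrization is birational, and $\sum\sigma_i\,d\log q_i$ is conormal to $\Delta$ \cite{Ka}.

\begin{Lemma}\label{PL}
Near a general point of $\Delta$ there is a holomorphic period $\delta$, vanishing simply on $\Delta$, such that every period is holomorphic up to a multiple of $\delta\log\delta$.
\end{Lemma}

\begin{proof}
The system is regular holonomic \cite{Ho}. By \eqref{PF}, the conormal bundle of $\Delta$ has multiplicity at most one in its characteristic cycle. So the holomorphic periods have codimension at most one, and the remaining exponent is constant along $\Delta$.

Take a point of $\Delta$ with $0<\sigma_2<\sigma_1$. Stirling's formula shows that the positive sums $\sum_nc(d,n)q_1^dq_2^n$ are asymptotic to a multiple of $d^{-2}$. Thus $\varpi_0$ is bounded there and its normal derivative diverges logarithmically. This determines the exponent.
\end{proof}

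The local monodromy is therefore a symplectic transvection. We normalize $\delta$ so that a dual period is $\delta\log\delta$ plus a holomorphic function.

\section{Higher genus theory}

\subsection{Overview}
We prove two results on the wave function of $\tX$.

\begin{Prop}\label{cont}
The wave function continues analytically over $(\CC^*)^2\setminus\Delta$. In a regular frame $A$, the quantities $d^3\cF_0$, $d\cF_1$ and $\cF_g$ for $g\ge2$ are given by rational expressions, the same for all frames, in $q_1,q_2$ and finitely many derivatives of $A$.
\end{Prop}

\begin{Prop}\label{gap}
Suppose a frame containing $\delta$ extends to a coordinate system at a general point of $\Delta$. Then $\log Z-\gamma(\delta)$ is holomorphic there.
\end{Prop}

\subsection{The cone}
Add Cox coordinates $x_0$ of class $H$ and $y_0$ of class $h$. We obtain the blow-up $\widehat P$ of $\PP^8$ along $\PP^3$. Let $(\CC^*)^2$ scale $x_0,y_0$ with weights $\lambda_1,\lambda_2$. The fixed components are $P$, $\PP^3$, $\PP^2$ and two points. The bundle $E$ and the invariant section $s$ extend to $\widehat P$. On the last four components all weights of $E$ are nonzero.

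Consider stable maps $f:C\to\widehat P$ with a field $\rho\in H^0(\omega_C\otimes f^*E^\vee)$. The section $s$ defines an equivariant cosection localized class, supported where $s(f)=0$ and $\rho\cdot ds(f)=0$. For a transverse section, this construction gives the virtual class of stable maps to the zero locus, up to a sign which we absorb \cite{CL,CJW}. Define ancestor correlators with insertions from $\widehat P$ by virtual localization \cite{CKL}. In genus zero, $\rho=0$ and they are the invariants of $\widehat P$ twisted by the Euler class of $E$.

\begin{Lemma}\label{poly}
These correlators are polynomials in $q_1,q_2$.
\end{Lemma}

\begin{proof}
Since $\tX$ is smooth, a component of $C$ on which $\rho\ne0$ maps to
$$\{x_1=x_2=x_3=e=0\}\cup\{y_1=\dots=y_4=0\}.$$
All invariant monomial sections of the summands of $E$ vanish on this set. So the non-invariant monomials generate $E$ there. Multiplying $\rho$ by these monomials gives an equivariant section of $\mathbb E\otimes W$, where $\mathbb E$ is the Hodge bundle and $W$ is a fixed representation without zero weights. On the support of the virtual class, the section vanishes exactly on the proper locus $\rho=0$. This locus contains all fixed points.

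By Mumford's relation, $e(\mathbb E\otimes W)\,e(\mathbb E^\vee\otimes W)=e(W)^{2g}$. Hence $e(W)^{2g}$ times each coefficient of a correlator is an integral over a proper space, and so is a polynomial in $\lambda$. Since $c_1(\widehat P)-c_1(E)=H+h$, its degree is a constant minus $d+n$. It vanishes when $d+n$ is large.
\end{proof}

\subsection{Decomposition formula}
Fix general $\lambda_1,\lambda_2$ and replace $q_i$ by $\lambda_iq_i$. Let $I$ be the twisted $I$-function of $\widehat P$, let $v=zI$, and let $T$ be the tangent space at $v$. By \cite{G1}, $I$ is the $J$-function up to a scalar exponential. Since $H+h$ is ample, induction on the degree shows that the vectors $(z\theta_1)^i(z\theta_2)^jI$ generate $T$ for every $q$. The function $I$ satisfies \eqref{PF} with the first terms multiplied by $1+z\theta_1/\lambda_1$ and $1+z\theta_2/\lambda_2$ respectively. We call these the {\em cone equations}.

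For a function $f(q)$ define
$$\cG(f)=\mathrm{const}\cdot\iint\exp\Big(\frac1z\sum_i\lambda_i(s_i-1-\log s_i)\Big)f\Big(\frac{q_1}{s_1},\frac{q_2}{s_2}\Big)\frac{ds_1ds_2}{s_1s_2}=f+O(z)$$
by formal stationary phase at $s=(1,1)$.

The joint spectrum of $z\theta_1,z\theta_2$ on $T/zT$ splits $T$ into flat orthogonal summands. The splitting is holomorphic wherever the corresponding parts of the spectrum are disjoint.

\begin{Lemma}\label{dec}
\begin{enumerate}
\item[(i)] Off $\Delta$, the summand $T_0$ of the eigenvalue $(0,0)$ has rank $6$. For general $q$ there are nine other eigenvalues, all simple. At a general point of $\Delta$ exactly one of them tends to $(0,0)$.
\item[(ii)] In a polarization compatible with the splitting, the correlators are a direct sum. Each rank one summand carries the theory of a point in a flat normalized basis, at its component of $v$.
\item[(iii)] Near $q=0$, the summand $T_0$ carries the theory of $\tX$ at $\mathrm{const}\cdot\cG(\Pi)$, modified by edges in $H^3(\tX)[[z]]$ of positive degree.
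\end{enumerate}
\end{Lemma}

\begin{proof}
(i) At $q=0$, the component $P$ contributes the eigenvalue $(0,0)$ with multiplicity $6$. The other components contribute $4+3+1+1$ nonzero eigenvalues. By the cone equations, a nonzero eigenvalue $\sigma$ satisfies \eqref{horn} with $q_i$ replaced by $q_i/(1+\sigma_i/\lambda_i)$, and none of the linear forms involved vanishes. These equations define the graph of a map $\sigma\mapsto q$, so they are reduced for general $q$. A solution tends to $0$ only if $q$ tends to $\Delta$. In polar coordinates for $\sigma$, the map is \'etale there when $\sum\sigma_i^2/\lambda_i\ne0$.

By B\'ezout's theorem, the symbols of the cone equations have at most $25-16=9$ nonzero roots. So every nonzero root is an eigenvalue.

(ii), (iii) Call a {\em vertex} of a fixed stable map a maximal connected subcurve which maps to a fixed component and survives stabilization. The rest of the curve consists of rational trees, attached at one or two nodes of nonzero smoothing weight. Since $E$ is ample, the fields vanish on the trees, and the localization contribution factors at these nodes:
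\begin{itemize}
\item a vertex over $P$ gives the virtual class of $\tX$, twisted by the inverse Euler class of the normal bundle of $P$;
\item any other vertex gives a twisted class of a projective space or a point;
\item the trees give contributions to the twisted genus zero theory of $\widehat P$.
\end{itemize}
The same decomposition in genus zero identifies the sums over unmarked trees, marked trees and connecting trees. They are read off from the $J$-function, the $S$-operator and the two point function respectively. The ancestor-descendant relation at the vertices then turns the localization sum into a change of polarization from the direct sum of the vertex theories. This is Givental's argument \cite{G2}, which uses only the factorization above. It is carried out for positive dimensional fixed loci in \cite{CGT}, and with fields in \cite{CGL1}.

Quantum Riemann-Roch \cite{CG} removes the twist on $\tX$. By Hankel's integral for $1/\Gamma$, it carries the restriction of $v$ to a multiple of $\cG(\Pi)$. On $H^3(\tX)$ it acts by a scalar series in $z$, which produces the edges in (iii). The trees involve only ambient classes.

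The other vertex theories are semisimple by (i). By Teleman's theorem \cite{Te}, they are sums of point theories in flat normalized bases. The splitting of $T$ is algebraic, these bases are found by quadratures, and the correlators on $T$ are polynomials. So the identities in (ii) continue analytically from $q=0$.
\end{proof}

\subsection{Proof of Proposition \ref{cont}}
By Lemmas \ref{poly} and \ref{dec}, the correlators on $T_0$ continue over the complement of $\Delta$. We identify $T_0$ with a lattice in $V((z))$ by (iii). It is generated by $z^{-1}v$ and by vectors of degree $\ge0$.

Let $A$ be a regular frame with $A_0\neq0$. Applying $A$ gives a surjection
$$\pi:T_0\to\CC\,z^{-1}A+\CC^3[[z]].$$
Its kernel $N$ consists of vectors of positive degree. The functionals $[z^{-1}]\pi_0$ and $[z^k]\pi_I$, $k\ge0$, Poisson commute and are independent on $T_0$. Call a polarization {\em adapted} if it contains the vectors representing them. Adapted polarizations exist, and two of them differ by a symmetric tensor on $N$. We claim that in an adapted polarization:
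\begin{enumerate}
\item[(a)] a correlator vanishes if all insertions have degree $\ge0$ and one of them lies in $N$;
\item[(b)] $\langle\partial v,\partial v,\partial v\rangle_0$ is the Yukawa coupling, $\langle\partial v\rangle_1=\partial(\cF_1-\log A_0)$, and $\langle\,\rangle_g=\cF_g$ for $g\ge2$.
\end{enumerate}

First work near $q=0$ in the graded polarization, which is adapted. Let $\epsilon$ act on vectors of degree $k$ by $\epsilon^k$. By the dimension constraint, this preserves the theory of $\tX$. As $\epsilon\to0$, the point $\cG(\Pi)$ tends to $\Pi$, while the odd edges and the vectors in $N$ tend to zero. This proves (a), and (b) follows from Lemma \ref{feyn}. By (a), both statements persist in every adapted polarization.

Property (a) continues analytically, and (b) then defines the continuation of $Z$. The lattice $T_0$ is defined over $\CC(q_1,q_2)$, and an adapted polarization is found by linear algebra from the coefficients of $\cG(A)$. This gives the rational expressions. \qed

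\subsection{Proof of Proposition \ref{gap}}

\subsubsection{Reduction to a point}
Near the given point of $\Delta$, let $B\subset T$ be the rank $7$ summand of the eigenvalues close to zero. The lattice $B$ and its correlators are holomorphic across $\Delta$. Off $\Delta$ we have $B=T_0\oplus T_1$.

The frame $A$ is holomorphic by Lemma \ref{PL}. So $\pi$, extended by zero on $T_1$, is holomorphic and surjective on $B$ across $\Delta$. Hence $\ker\pi$ and $N=(\ker\pi)^\perp$ are holomorphic flat sublattices. The quotient $\ker\pi/N$ is a holomorphic rank one lattice with a flat connection and a perfect pairing. Off $\Delta$ it is identified with $T_1$. A flat normalized basis is unique up to a constant series, so the basis of Lemma \ref{dec}(ii) is holomorphic in this quotient.

Choose a holomorphic adapted polarization of $B$. After adding a symmetric tensor on $\ker\pi$, we may assume that it induces on $\ker\pi/N$ the polarization of that basis. It then differs from a split adapted polarization by a tensor on $N\oplus T_1$ with no component in $T_1\otimes T_1$. By (a), every graph with an edge vanishes. Therefore
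\begin{equation}\label{sum}
\cF_g+F_g^{\mathrm{pt}}(v_1)\quad\text{is holomorphic},\qquad g\ge2,
\end{equation}
where $v_1$ is the component of $v$ in $T_1$. The same holds for the one point function in genus one and the three point function in genus zero.

\subsubsection{The vector $v_1$}
The phase of $\cG$ is nondegenerate along the curve $q/s\in\Delta$, since $\sum\sigma_i^2/\lambda_i\neq0$. By the Morse lemma, there are coordinates $(\xi,\eta)$ near $s=(1,1)$ in which the phase is $(\xi^2+\eta^2)/2$ and this curve is $\xi=\xi_0(q)$. The function $\xi_0$ is a local equation of $\Delta$.

Put $\varphi=\xi^2/2$. For a holomorphic function $y(\xi)$ with $y(\xi_0)=0$, define
$$\Lambda(y)=\sum_{k\ge1}(-z)^k\Big(\frac d{d\varphi}\Big)^k\frac y\xi\,\Big|_{\xi=\xi_0}.$$
The endpoint expansion of $\int_{\xi_0}e^{\varphi/z}y\,d\xi$ is $-ze^{\varphi(\xi_0)/z}\Lambda(y)$. We also have
\begin{equation}\label{zmul}
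z\Lambda(y)=-\Lambda\Big(\xi\int_{\xi_0}^\xi y\,d\xi\Big).
\end{equation}

Expand the integral defining $\cG(\delta)$ at the endpoint $\xi=\xi_0$, $\eta=0$. This is the integral of the dual period around its branch locus, so it solves the cone equations. A formal solution belonging to a simple eigenvalue is unique up to a constant series in $z$. Integrate over $\eta$ and absorb the higher powers of $z$ by \eqref{zmul}. To any fixed order in $z$ we obtain
$$v_1=\Lambda(y),\qquad y'(\xi_0)\ne0,\qquad y(0)=\kappa\,\delta,$$
with $y$ holomorphic in $(\xi,q)$. Here $\kappa$ is a constant, because the Jacobian of $(\xi,\eta)$ at the saddle is constant and the corrections \eqref{zmul} vanish at $\xi=0$.

The coefficient of $z$ in $v_1$ is $-y'(\xi_0)/\xi_0^2$. So the genus zero three point function of the point theory has the pole $\pm(\partial y(0))^3/y(0)$, with a sign fixed by the conventions. It cancels the pole $(\partial\delta)^3/\delta$ of the Yukawa coupling. Hence $\kappa^2$ is a universal sign.

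In genus one, $F_1^{\mathrm{pt}}=-\frac1{24}\log(y'(\xi_0)/\xi_0^2)$. This proves the proposition for $g=1$.

\subsubsection{Comparison with the quintic}
Let $g\ge2$. By \eqref{sum}, it remains to show that
\begin{equation}\label{univ}
F_g^{\mathrm{pt}}(\Lambda(y))+\frac{B_{2g}}{2g(2g-2)}\Big(\frac{y(0)}\kappa\Big)^{2-2g}
\end{equation}
has no pole at $\xi_0=0$. The expression depends only on $y(0)$ and a finite jet of $y$ at $\xi_0$. So we may take $y=(\xi-\xi_0)\sum_{j\le J}c_j\xi^j$. Then \eqref{univ} is a universal rational function of $(\xi_0,c_0,\dots,c_J)$, with possible poles only along $\xi_0=0$, $c_0=0$ and $y'(\xi_0)=0$.

All of Section 3 so far applies to the quintic, with $\widehat P=\PP^5$ and one variable $s$. In that case we may also insert a polynomial $p(s)$, formally close to $1$, in the integrals. This moves $v$ inside $zT$, because $z\theta$ acts on the integrand as $\lambda(s-1)$ modulo $z$. It multiplies $\cF_g$ by $p(1)^{2-2g}$ and $y$ by $p$.

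By \cite[Theorem 2]{CGYZ}, the genus $g$ potential of the quintic in a conifold frame has the polar part
$$\frac{(-1)^{g-1}B_{2g}}{5^{g-1}\,2g(2g-2)}\,\tau_c^{2-2g},\qquad \tau_c=(1-5^5q)+\cdots.$$
The Yukawa coupling $5/(1-5^5q)$ gives $\delta^2=5\tau_c^2$, so this is the gap in our normalization. By \eqref{sum} for the quintic, \eqref{univ} has no pole for the functions $py$. As $q$ and $p$ vary, these fill a formal neighbourhood of a point of $\{\xi_0=0\}$. Hence \eqref{univ} has no pole along $\xi_0=0$. \qed

\section{The seven flavours}

\subsection{Two boundary divisors}
Introduce
$$q=q_1q_2,\quad r=\frac1{q_2},\quad u=q^{-1/3},\quad M=\frac ru,\quad w=\frac{q_2}{q_1}=\frac u{M^2}.$$
In the $(u,M)$-plane, let $D_1=\{M=0\}$ and $D_2=\{u=0\}$. We will see that $D_1$ is the moduli space of $X$ and that the origin is its pseudo-hybrid point.

\begin{Lemma}\label{flops}
\begin{enumerate}
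\item[(i)] There is a gap along $D_1$, with vanishing period $m=r+O(r^2)$. The induced wave function on $D_1$ is that of $X$.
\item[(ii)] There is a gap of multiplicity $7$ along $D_2$, with vanishing period
\begin{equation}\label{mprime}
m'=-\sum_{k\ge0}q_1^{-1-k}\,f_k(w),\qquad f_k=\sum_{n\ge0}\frac{(n+k)!^3\,(2n+k)!}{k!^2\,n!^4\,(n+2k+1)!}\,w^n.
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
Both contractions of Section \ref{geom} are small. Gromov-Witten invariants are preserved by flops \cite{LR}. So for fixed $d>0$ only finitely many $n$ contribute to $F_g$, and for fixed $n>0$ only finitely many $d$. By the multiple cover formula \cite{FP}, a contracted curve of class $C$ contributes $\gamma(-\log Q^C)$ plus a holomorphic function near $Q^C=1$.

Hence in flat coordinates there is a gap along $Q_2=1$. The conics give a gap of multiplicity $7$ along $Q_1=-1$. By Lemma \ref{gaplem} and Proposition \ref{cont}, it suffices to locate these divisors.

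(i) At each order in $q$, the series $\varpi_0$ and $\varpi_1+\varpi_2-\varpi_0\log q$ are polynomials in $r$. At $r=0$ they give the first two periods of $X$. For fixed $d$, write the sum over $n$ in $\varpi_2$ as the Mellin-Barnes integral of $c(d,n)q_2^n\,\pi^2/\sin^2\pi n$. Closing the contour to the left gives
$$m:=-\varpi_2=\sum_{d\ge0,\ n<-2d}\partial_nc(d,n)\,q^dr^{d-n}=r+O(r^2).$$
So $Q_2=1$ is $D_1$, and the flat coordinates are coordinates there.

By \cite{LR}, the degree $d$ invariants of $X$ are the sums over $n$ of those of $\tX$. In degree zero, each contracted curve raises $\chi$ by $2$, and the regular part of its multiple cover series cancels the resulting change in $Z$. This proves (i).

(ii) Let $q_1\to-\infty$, and put $\rho_1=(-q_1)^{-1/2}$ and $\rho_2=q_2\rho_1$. For fixed $n$, sum over $d$ by a Mellin-Barnes integral of $c(d,n)(-q_1)^d$.

The kernel $\pi/\sin\pi d$ gives $\varpi_0$. Only half-integral $d$ contribute on the left, and $\varpi_0/\rho_1$ is a unit in $\CC\{\rho_1,\rho_2\}$. Differentiating in $n$ shows that $(\varpi_2-\varpi_0\log\rho_2)/\rho_1$ is holomorphic. Indeed, if $n$ is shifted by $\nu$, the residues near each negative integer $d$ add up to $O(\nu)$, so they produce no logarithm.

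The kernel $\pi^2\cos\pi d/\sin^2\pi d$ gives $\varpi_0\log(-Q_1)$. Only the integers $d=-1-n-k$, $k\ge0$, contribute on the left. Evaluating the residues shows that $m':=-2\varpi_0\log(-Q_1)$ is \eqref{mprime}, which is $\rho_1^2$ times a unit. So $Q_1+1$ and $Q_2$ are coordinates, and $Q_1=-1$ is $D_2$.
\end{proof}

In particular, the wave function of $X$ continues to a punctured neighbourhood of $q=\infty$.

\subsection{Expansion at the origin}
Only one branch of $\Delta$ passes through the origin. Put $(\sigma_1,\sigma_2)=(1+\nu,-1)$ in \eqref{horn}. On this branch,
\begin{equation}\label{branch}
1-4w=2\nu+O(\nu^2),\qquad M^3=8\nu^2+O(\nu^3).
\end{equation}
Let $S=\sqrt{1-4w}$ and $\sigma=MS/2$, so that $\sigma^2=M^2/4-u$. For any $\eta>0$, the cone $|\sigma|>\eta|M|$ avoids $\Delta$ near the origin. We give $\sigma$ and $M$ degree one.

\begin{Lemma}\label{frame}
On such a cone there is a frame
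$$b=u(1+\cdots),\qquad a=u(\sigma+\cdots),\qquad m=u(M+\cdots),$$
where the omitted terms lie in $\CC[\sigma^{\pm1},M]$ and have degrees higher by multiples of $3$. The functions $b/u$ and $m/u$ are holomorphic in $(u,M)$ at the origin, $a$ is odd in $\sigma$, and $m'=a-m/2$. On $D_1$, the periods $b$ and $a$ restrict to \eqref{ab}.
\end{Lemma}

\begin{proof}
By Lemma \ref{flops}(i), the periods holomorphic along $D_1$ form an extension of the periods of $X$ by $\CC m$. The periods of $X$ have no integral exponent at infinity. So they lift uniquely to the corresponding generalized eigenspaces of the monodromy. The first equation of \eqref{PF} determines the Taylor coefficients in $r$ of a lift recursively, because $\theta$ is invertible on these eigenspaces. The lifts are therefore the Frobenius solutions obtained from
\begin{equation}\label{frob}
\sum_{d\in d_0+\ZZ}\ \sum_{j\ge0}c(d,d-j)\,q^dr^j
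\end{equation}
by taking polar coefficients at $d_0=-\frac13,-\frac12,-\frac23$. The residue at $-\frac13$ is $u$ times a convergent power series in $(u,M)$. This gives $b$.

We have $wf_0=(1-S)/2$. In general, $f_k$ is a polynomial in $w\,d/dw$ applied to $\sum_n\frac{(2n+k)!}{n!(n+2k+1)!}w^n$. Multiply this series by $w^{2k+1}$ and differentiate $2k+1$ times. The result is $\sum_n\frac{(2n+k)!}{n!^2}w^n$, an odd Laurent polynomial in $S$. So $w^{2k+1}f_k$ is an odd Laurent polynomial in $S$ plus a polynomial in $w$. Its exponents at $w=\infty$ show that its degree in $S$ is at most $3k+1$.

Now $m'/u=-\sum_kM^{3k+1}w^{2k+1}f_k$. Its odd and even parts in $\sigma$ give periods. Call the odd one $a$. The even one is holomorphic along $D_1$ with integral exponents, so it is a multiple of $m$. Its leading term shows that it is $-m/2$.

The periods $a,b$ commute with $m$ because they are holomorphic along $D_1$. They commute with each other because their monodromy eigenvalues are not inverse.
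\end{proof}

\begin{Lemma}\label{exp}
Let $\varepsilon=b^{-3}$. In the frame $(b,a,m)$, up to a quadratic form in $\cF_0$,
\begin{multline*}
\partial_a\log Z=7\,\partial_a\Big(\gamma\big(\tfrac m2+a\big)+\gamma\big(\tfrac m2-a\big)\Big)+\frac{2a}{\hbar^2}\log\frac\varepsilon{a^4}\\
+\sum_{g,j}\hbar^{2g-2}\varepsilon^j\,\Phi_{g,j}(a,m).
\end{multline*}
Here $\Phi_{g,j}\in\CC[a^{\pm1},m]$ is odd in $a$ and homogeneous of degree $3j+1-2g$. For each $g$ the index $j$ is bounded below, and $j>0$ when $g=0$.
\end{Lemma}

\begin{proof}
Apply the rational expressions of Proposition \ref{cont} to $\partial_a^3\cF_0$ and to $\partial_a\cF_g$, $g\ge1$. These are odd in $a$, and they are Laurent series in $\varepsilon$ with coefficients rational in $(a,m)$. By Lemmas \ref{gaplem} and \ref{flops}, their only poles with $a\ne0$ come from $7\gamma(\frac m2\pm a)$. This proves the lemma for $g\ge1$.

Modulo the frame, $\partial_a\cF_0$ is a multiple of the logarithmic solution \eqref{frob} at $d_0=-\frac12$. It is therefore a multiple of $a\log\varepsilon$ plus a power series in $\varepsilon$. By Stirling's formula, the series in $1/w$ occurring in its leading term has coefficients $O(4^{-l}l^{-3/2}\log l)$. So the leading term is bounded as $w\downarrow\frac14$. Hence the leading term of $\partial_a^3\cF_0$ is
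$$\frac7{a+m/2}+\frac7{a-m/2}-\frac\beta a$$
for a constant $\beta$.

On $D_1$ we have $b^2(\theta t)^3\cF_0'''(t)=-12/(1-432q)$. Since $\theta t\sim-t/6$ and $a^2\sim-1/q$, this gives $\cF_0'''\sim6/t$. Thus $\beta=8$, and homogeneity gives the coefficient of $\log\varepsilon$.

Finally, the monodromy around $S=0$ takes $\partial_a\cF_0$ to its negative plus a constant combination of $a$ and $m$. So the terms with $j>0$ are single valued and odd.
\end{proof}

It remains to control the poles at $a=0$. From now on we set $m=1$. The functions $1-4w$ and $\varepsilon$ are coordinates near the point where both vanish. By \eqref{branch}, $\Delta$ is a smooth curve there, with
\begin{equation}\label{tang}
(1-4w)^2\sim\varepsilon/2.
\end{equation}

\section{Instanton sums}

\subsection{Ward identities}
Put
$$p_j(Y)=a^j+(-a)^j+\sum_{\square\in Y}\big((\phi_\square+\hbar)^j-2\phi_\square^j+(\phi_\square-\hbar)^j\big).$$
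Then $p_1=0$ and $p_2/2=a^2+\hbar^2|Y|$. Let $\mathcal P$ be the completion of $\CC[\hbar^{\pm1}][p_2,p_3,\dots]$ with respect to the weight, where $\hbar$ has weight $1$ and $p_j$ has weight $j$. For $O\in\mathcal P[[\fq]]$, let
$$\langle O\rangle=\sum_Y\fq^{|Y|}\mu_Y\,O(Y).$$
Let $\cM$ be the $\CC((\hbar))[[\fq]]$-module of all such series.

\begin{Lemma}\label{ward}
Every element of $\cM$ is $\langle O\rangle$ for some $O$ involving only $p_2$. In particular, its lowest nonzero coefficient in $\fq$ contains no negative powers of $a$.
\end{Lemma}

\begin{proof}
We use Nekrasov's Dyson-Schwinger equations \cite{N2}. Let
$$\mathcal Y(x)=(x^2-a^2)\prod_{\square\in Y}\frac{(x-\phi_\square)^2-\hbar^2}{(x-\phi_\square)^2}=x^2\exp\Big(-\sum_j\frac{p_j}{jx^j}\Big)=\sum_{k\ge0}e_kx^{2-k}.$$
Its zeros are at the addable boxes of $Y$ and its poles are at the removable boxes. The weights satisfy
$$\mu_{Y+\square}\operatorname*{Res}_{x=\phi_\square}\mathcal Y_{Y+\square}+\mu_Y\operatorname*{Res}_{x=\phi_\square}\mathcal Y_Y^{-1}=0.$$
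For a polynomial $O$, let $O^x$ be obtained by subtracting $(x+\hbar)^j-2x^j+(x-\hbar)^j$ from each $p_j$. The residues of $\langle\mathcal Y\,O^x+\fq\,\mathcal Y^{-1}O\rangle$ cancel in pairs. So its coefficient of $x^{2-k}$ at infinity vanishes for $k\ge3$.

This expresses $\langle e_kO\rangle$ by terms of lower weight in the $p_j$. The $e_k$ with $k\ge3$ generate an ideal with quotient $\CC[p_2]$, so induction proves the claim for polynomials. The relations are homogeneous if $\fq$ has weight $4$, and therefore pass to the completion.
\end{proof}

\subsection{Local $\PP^1\times\PP^1$}
Let $\mu_Y^{\mathrm{loc}}$ be obtained from $\mu_Y$ by replacing each linear factor $x$ by $2\sinh(x/2)$. Let $\zeta(x)\in\hbar^{-2}\CC[[x^2,\hbar^2]]$ be the series with $\zeta(0)=0$ and second difference $\log\frac{2\sinh(x/2)}x$. Define
$$Z^{\mathrm{loc}}(a,\ell)=e^{-2\gamma(2a)-2\zeta(2a)}\sum_Ye^{\ell(a^2/\hbar^2+|Y|)}\mu_Y^{\mathrm{loc}}.$$
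The character of the tangent space at $Y$ is quadratic in the $p_j$ \cite{NO}. Hence
\begin{equation}\label{dt}
e^{-2\zeta(2a)}\mu^{\mathrm{loc}}_Y=\mu_Y\,e^{-O(Y)},
\end{equation}
where $O\in\mathcal P$ is obtained from $\zeta(x-x')$ by replacing $x^ix'^j$ by $p_ip_j$. It has positive weight.

We use the following known facts.
\begin{enumerate}
\item[(L1)] Up to a factor independent of $a$, $Z^{\mathrm{loc}}$ is the partition function of $K_{\PP^1\times\PP^1}$ with K\"ahler parameters $e^{-2a}$ and $e^{\ell-2a}$ \cite{IK,Zh}.
\item[(L2)] For fixed $\ell$, it continues to a wave function in $a$ off the conifold locus. This is the remodeling theorem \cite{FLZ} together with \cite{EMO}; see also \cite{FLYZ}.
\item[(L3)] It has a gap of multiplicity one along the conifold locus. See \cite[Theorem 5.1 and Corollary 5.2]{CCFZ} for $g\ge2$. For $g\le1$ this follows from the closed formulas in \cite{ABK}.
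\item[(L4)] The conifold locus is $(1-4z_1-4z_2)^2=64z_1z_2$, where $z_2=e^\ell z_1$, and $1-4z_1=\tanh^2a$ at $z_2=0$.
\end{enumerate}
We work near $z_1=\frac14$, $z_2=0$. The function
$$U=\partial_\ell\cF_0^{\mathrm{loc}}=a^2+O(e^\ell)$$
is independent of the frame. By (L3) it is holomorphic there. The pair $(U,e^\ell)$ is a coordinate system, and on the conifold locus
\begin{equation}\label{locdisc}
U^2\sim4e^\ell.
\end{equation}

\subsection{Matching the periods}
Let $\Pi_{SW}(U,\fq)=(a,a_D)$ be the Seiberg-Witten periods of the curve $y+\fq/y=x^2-U$ \cite{SW,NO}. They solve $4(U^2-4\fq)\Pi''+\Pi=0$ and are homogeneous of degree $\frac12$ when $\deg U=1$ and $\deg\fq=2$. Up to a multiple of $a$ in $a_D$,
$$a=\sqrt U+O(\fq),\qquad a_D=2a\log(\fq/a^4)+O(\fq).$$

\begin{Lemma}\label{SWlem}
Let $\Pi=(a,a_D)$ be a multivalued holomorphic function of $(\tau,x)$ near the origin, defined for $x\ne0$ and $\tau^2\ne x$. Assume:
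\begin{enumerate}
\item[(i)] along $\tau^2=x$, it has a singularity as in Lemma \ref{PL};
\item[(ii)] for $\tau\ne0$, the functions $a/\sqrt\tau$ and $a_D/a-2\log(x/a^4)$ are single valued and holomorphic near $x=0$;
\item[(iii)] their restrictions to $x=0$ extend over $\tau=0$, and the first is nonzero there.
\end{enumerate}
Then, after adding a multiple of $a$ to $a_D$, we have $\Pi=\Pi_{SW}(U,\fq)$ for a coordinate system $(U,\fq)$ at the origin with $\fq/x$ a unit.
\end{Lemma}

\begin{proof}
Let $\Pi_0=\Pi_{SW}(\tau,x/4)$. By (ii), $\Pi$ and $\Pi_0$ have the same monodromy around the two points $\tau=\pm\sqrt x$ together. A pair of transvections whose product has trace $-2$ is unique up to conjugation. The centralizer of the product consists of the maps $a_D\mapsto a_D+ca$, up to sign. So we may assume that $\Pi$ and $\Pi_0$ have the same monodromy in $\tau$.

Write $\Pi=\alpha\Pi_0+\beta\,\partial_\tau\Pi_0$. The Wronskian of $\Pi_0$ is a nonzero constant. So $\alpha,\beta$ are single valued in $\tau$ with at most logarithmic growth, hence holomorphic. At $\tau^2=x$, both $\Pi$ and $\Pi_0$ lie on the fixed line of the transvection, so $\beta=0$ there. On a circle $|\tau|=\mathrm{const}$, the terms with $\log x$ cancel in $\alpha$ and $\beta$. By Cauchy's formula, $\alpha$ and $\tilde\beta=\beta/(\tau^2-x)$ are holomorphic at the origin. By (iii), $\alpha$ is a unit.

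Let $\mathsf D=(\tau^2-x)\partial_\tau$. Then $\mathsf D^2\Pi_0=2\tau\mathsf D\Pi_0-\frac14(\tau^2-x)\Pi_0$. Hence the flow of $\mathsf D$ for time $c$ satisfies $e^{c\mathsf D}\Pi_0=R_0\Pi_0+R_1\mathsf D\Pi_0$. The $R_i$ are holomorphic in $(\tau,x,c)$, and $(R_0,R_1)=(1,c)$ at $\tau=x=0$. By the implicit function theorem, there are holomorphic $c$ and $\rho\ne0$ with $\rho(R_0,R_1)=(\alpha,\tilde\beta)$. Take $U=\rho^2e^{c\mathsf D}\tau$ and $\fq=\rho^4x/4$.
\end{proof}

The lemma applies to $(a,\partial_a\cF_0^{\mathrm{loc}})$ by (L1)--(L4). It also applies to $(a,\partial_a\cF_0)$ for $\tX$, with $\cF_0$ chosen even in $a$. Indeed, (ii) and (iii) follow from Lemma \ref{exp} and \eqref{tang}. The product of the two transvections has eigenvalue $-1$ on the span of $a$ and $\partial_a\cF_0$. So this span is also the span of the two vanishing periods, which gives (i).

We obtain an identification of the two moduli spaces which preserves $(a,a_D)$. Thus $(U,\varepsilon)$ are coordinates for $\tX$, and $\ell$ is a function of them. We have $U=(1-4w)/4$ at $\varepsilon=0$. Comparing \eqref{tang} with \eqref{locdisc} gives
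\begin{equation}\label{ell}
\ell=\log(2^{-7}\varepsilon)+(\text{a holomorphic function vanishing at the origin}).
\end{equation}

\subsection{Matching all genera}

\begin{Prop}\label{match}
Let $\fq=2^{-7}\varepsilon$. Then $\Phi_{g,j}=0$ for $j<0$. Up to a factor independent of $a$, the wave function of $\tX$ satisfies
$$e^{2\gamma(2a)}\,\fq^{-a^2/\hbar^2}\,Z\in\cM.$$
\end{Prop}

\begin{proof}
Regard $Z$ as a wave function in $a$, with $\varepsilon$ as a parameter. We ignore factors which depend only on $\varepsilon$ and $\hbar$. For $L=\sum\hbar^{2g-2}L_g(U,\varepsilon)$, define by formal stationary phase
$$Z^L(a)=\iint e^{L(U)-U\ell/\hbar^2}\,Z^{\mathrm{loc}}(a,\ell)\,dU\,d\ell.$$
Choose $L_0$ so that $\partial_UL_0$ is the function \eqref{ell}. The critical point equations then describe the moduli of $\tX$ at fixed $\varepsilon$, inside the local moduli space. So $Z^L$ and $Z$ agree in genus zero.

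The integral commutes with changes of frame in $(a,a_D)$. Its critical point is nondegenerate in any frame which is regular for both geometries. Hence $Z^L$ is a wave function if the $L_g$ are holomorphic. In a frame given by a vanishing period $\delta$, the factor $e^{\gamma(\delta)}$ comes out of the integral. By (L3), $Z^L$ has a gap of multiplicity one at both points of $\Delta$. By Lemma \ref{SWlem}, $\delta$ is a coordinate at these points, so Proposition \ref{gap} gives the same gap for $Z$.

Suppose $L_0,\dots,L_{g-1}$ have been chosen so that $Z^L$ and $Z$ agree below genus $g$, and let $L_g=0$ for the moment. By the Feynman rule, the difference of the genus $g$ terms is independent of the frame. It is holomorphic off $\Delta$ and, by the two gaps, across $\Delta$ on every sheet. It is therefore a holomorphic function on the $U$-disc. Take it as $L_g$, normalized by $L_g(0,\varepsilon)=0$. Then $Z^L$ and $Z$ agree in genus $g$.

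We show at the same time that $L_g$ is holomorphic at $\varepsilon=0$ for $g\ge1$. Work on a circle $|U|=\mathrm{const}$. By induction, the genus $g$ term of $\partial_a\log Z^L$ with $L_g=0$ is a power series in $\varepsilon$. By Lemma \ref{exp} and Cauchy's formula, $L_g$ has at most a pole in $\varepsilon$. Suppose its lowest term is $\varepsilon^jL_{g,j}(U)$ with $j<0$. Then $\Phi_{g,j}(a,1)=2aL_{g,j}'(a^2)$ is regular at $a=0$. So $\Phi_{g,j}$ is a polynomial of negative degree and vanishes, a contradiction. This also shows that $\Phi_{g,j}=0$ for all $j<0$.

Expanding the integral in powers of $\varepsilon$ gives
$$Z=e^{-2\gamma(2a)-2\zeta(2a)}\sum_Y\mu_Y^{\mathrm{loc}}\,e^{L(a^2+\hbar^2|Y|)}.$$
By \eqref{ell}, $e^{L(p_2/2)}$ is $\fq^{p_2/2\hbar^2}$ times an element of $\mathcal P[[\fq]]$. The claim follows from \eqref{dt}.
\end{proof}

\section{The pseudo-hybrid point}

\subsection{Proof of Theorem \ref{Th1}}
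Give $a,m,\hbar$ degree $1$, $U$ degree $2$ and $\varepsilon$ degree $-3$. For $K\in\varepsilon\hbar^{-2}\CC[U,m,\hbar^2][[\varepsilon]]$ of degree zero, let
\begin{multline*}
\mathcal N[K]=\varepsilon^{a^2/\hbar^2}e^{7\gamma(\frac m2+a)+7\gamma(\frac m2-a)-2\gamma(2a)}\\
\times\sum_Y\varepsilon^{|Y|}\mu_Y\prod_{\square\in Y}\Big(\frac m2+\phi_\square\Big)^7\,e^{K(a^2+\hbar^2|Y|)}.
\end{multline*}
The second difference of $\gamma$ is the logarithm. So the flavour factors combine into the exponential of a linear function of the $p_j$, obtained from $7\gamma(\frac m2+x)$ by replacing $x^j$ by $p_j$. This has two consequences.

First, $\log\mathcal N[0]$ has a genus expansion \cite{NO,NY}. By stationary phase, so does $\log\mathcal N[K]$. Its derivative in $a$ has the form given in Lemma \ref{exp}.

Second, set $m=1$. The term of this linear function containing $p_2/\hbar^2$ changes $\varepsilon$ into $\fq=2^{-7}\varepsilon$. All its other nonconstant terms have positive weight. So $\mathcal N[K]$ satisfies the conclusion of Proposition \ref{match}.

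We construct $K$ order by order. Suppose that, modulo terms independent of $a$,
$$\log Z-\log\mathcal N[K]=\varepsilon^jR+O(\varepsilon^{j+1}).$$
At $m=1$, we claim that $R$ contains no negative powers of $a$. For $j=0$, this holds for both series separately. For $j>0$, multiply one of the two elements of $\cM$ by a unit in $\CC((\hbar))[[\fq]]$ so that they agree below order $j$. Their difference lies in $\cM$, and the claim follows from Lemma \ref{ward}.

By Lemma \ref{exp}, each genus of $\partial_aR$ is a homogeneous element of $\CC[a^{\pm1},m]$. It is therefore a polynomial. So we may take
$$R\in\hbar^{-2}\CC[a^2,m,\hbar^2],\qquad\deg R=3j.$$
For $j=0$, it is a multiple of $a^2/\hbar^2$, which is part of the ambiguity of $\cF_0$. For $j>0$, add $\varepsilon^jR$ to $K$, with $a^2$ replaced by $U$. In the limit,
$$\partial_a\log Z=\partial_a\log\mathcal N[K].$$

Both sides are regular at $m=0$. Set $m=0$ and $b=1$. By Lemmas \ref{gaplem}, \ref{flops} and \ref{frame}, the left side becomes $\sum\hbar^{2g-2}\cF_g'(t)$. We obtain \eqref{main} after absorbing the constants of integration in $K_g(0)$ for $g\ge2$.

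A change in $K$ of lowest degree $k$ in $(U,\hbar)$ changes the degree $k$ part of the logarithm of \eqref{main} by the same polynomial, evaluated at $U=t^2$. So $K$ is unique. \qed

\subsection{Proof of Theorem \ref{Th2}}
By stationary phase, the genus $g$ term of \eqref{main} involves only $K_0,\dots,K_g$. For $g\ge1$ it has the form
$$\cF_g(t)=K_g(U(t))+(\text{terms in }K_0,\dots,K_{g-1}),$$
where $U(t)=t^2+\cdots$ is a power series in $t^2$ determined by $K_0$. The series $K_0$ is determined by $\cF_0$ degree by degree. This proves (i).

By Lemma \ref{exp} at $m=0$, only the powers $t^{2-2g+6k}$ occur in the polar part. The terms with $k=0$ come from $14\gamma(t)-2\gamma(2t)$, which gives $c_{g,0}$.

The two terms with $|Y|=1$ cancel. So the poles with $k=1$ are those of the sum over $|Y|=2$. At $\hbar=1$, this sum is
$$\frac{t^5}8\left(\frac{(t+1)^7}{(2t+1)^2}+\frac{(t-1)^7}{(2t-1)^2}\right)-\frac{t^{14}}{(4t^2-1)^2}.$$
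Up to a polynomial in $t$, it equals
$$-2^{-16}\left(\frac3{(2t-1)^2}+\frac9{2t-1}+\frac3{(2t+1)^2}-\frac9{2t+1}\right).$$
For even $p\ge2$, the coefficient of $t^{-p}$ at infinity is $-6(p+2)\,2^{-16-p}$. Taking $p=2g-8$ gives $c_{g,1}$. \qed

\end{document}
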